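\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{\bf Uniqueness of stable liquid bridges between parallel plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A liquid bridge is a drop which joins two parallel plates and meets them at prescribed contact angles. We consider bridges without gravity whose contact lines are free to move. For every pair of contact angles in $(0,\pi)$, we prove that there is exactly one stable bridge of each volume above a minimal value and none below it. The proof represents the height and the volume of a bridge by period functions of a pendulum and shows that every critical point of the scale-invariant volume along the principal branch is a nondegenerate minimum. We also determine all global minimizers of the capillary energy in a slab: they are spherical caps below a single transition volume and the unique stable bridge above it.
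\end{abstract}

\maketitle

\section{Introduction}

A {\bf\em liquid bridge} is a connected drop $\Omega$ in equilibrium in the slab $\mathbb{R}^2\times(0,h)$ which wets both plates. Let $\gamma_1,\gamma_2\in(0,\pi)$ be the contact angles on the plates $z=0$ and $z=h$, measured inside the liquid. Without gravity, equilibria are the critical points of the energy
\begin{equation}\label{energy}
\cE(\Omega)=|\Sigma|-\cos\gamma_1\,|\Sigma_1|-\cos\gamma_2\,|\Sigma_2|
\end{equation}
at fixed volume $V$. Here $\Sigma$ is the free surface, assumed to be compact, smooth and embedded, and $\Sigma_1,\Sigma_2$ are the wetted regions. After turning the slab over if necessary, we assume throughout that $\gamma_1\geq\gamma_2$.

Wente \cite{Wente} proved by Alexandrov reflection that the horizontal sections of a connected equilibrium drop are discs centered on one vertical axis. We identify drops which differ by a horizontal translation. A bridge is then the same as a positive solution $r(z)$ on $[0,h]$ of the problem
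\begin{equation}\label{bvp}
\frac{1}{r(1+r_z^2)^{1/2}}-\frac{r_{zz}}{(1+r_z^2)^{3/2}}=2H,\qquad
r_z(0)=-\cot\gamma_1,\quad r_z(h)=\cot\gamma_2,
\end{equation}
in which the mean curvature $H$ is an unknown constant. If the radius is perturbed by $\psi(z,\varphi)$, where $\varphi$ is the polar angle, the second variation of $\cE-2HV$ is
\begin{equation}\label{second}
Q(\psi)=\int_0^{2\pi}\!\!\int_0^h\left(\frac{r\psi_z^2}{(1+r_z^2)^{3/2}}+\frac{\psi_\varphi^2-\psi^2}{r(1+r_z^2)^{1/2}}\right)dz\,d\varphi .
\end{equation}

\begin{definition}\label{def-stable}
A bridge is stable if $Q(\psi)\geq0$ for all $\psi\in H^1$ with $\iint r\psi\,dz\,d\varphi=0$. It is strictly stable if equality holds only for the translations $\psi=a\cos\varphi+b\sin\varphi$.
\end{definition}

Nonzero Fourier modes in $\varphi$ contribute positively to (\ref{second}), except for the translations. Hence only perturbations $\psi=\psi(z)$ need to be tested.

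For $\gamma_1=\gamma_2=\pi/2$, Athanassenas \cite{Ath} and Vogel \cite{V87} showed that the stable bridges are the cylinders with $V\geq h^3/\pi$. For general angles, Vogel \cite{V87,V89} gave a stability criterion in terms of a Sturm--Liouville problem and the sign of $dH/dV$ along a family of bridges. It is also known that convex bridges are stable and that, for equal angles, bridges with interior inflection points are unstable \cite{V89,FV}. Carter's conjecture \cite{Carter} that every stable bridge satisfies $V\geq h^3/\pi$ was proved by Finn and Vogel \cite{FV} for equal angles and by Zhou \cite{Z93} in general. Ainouz and Souam \cite{AS} proved that stable immersed capillary surfaces of genus zero in a slab are rotational.

Stability limits have been computed in \cite{Carter,FR,Langbein,V89,V91}. As the volume decreases, stability is lost at a fold or, for equal angles larger than about $31.15^\circ$, when inflection points appear on the plates. These results leave open the basic question of {\em how many stable bridges have given volume and contact angles}. Several solutions of (\ref{bvp}) can have the same volume, and Vogel's criterion does not prevent a family from regaining stability at a second fold. Stability can indeed be lost and regained when other parameters vary: Zhou \cite{Z97} showed that the set of stable catenoidal bridges with one contact angle fixed can be disconnected. To our knowledge, the question has not been answered for general contact angles.

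We answer it here: the stable bridge is always unique, and it exists precisely on a half-line of volumes. The main work is to exclude a second fold on the following family.

\begin{definition}\label{def-principal}
Let $(\gamma_1,\gamma_2)\neq(\pi/2,\pi/2)$. A bridge is principal if $r_{zz}$ has no zeros in $(0,h)$, or if $\gamma_1>\gamma_2$ and $r_{zz}$ has exactly one zero in $[0,h]$, at which it changes from positive to negative.
\end{definition}

Dilations preserve (\ref{bvp}), stability, and the {\bf\em reduced volume} $v:=V/h^3$. Let $K$ and $E$ be the complete elliptic integrals of modulus $k$. We check in Appendix \ref{app} that
\begin{equation}\label{crit-angle}
\Theta(k):=(3+k^2)E(k)-2(1-k^2)K(k)-4k
\end{equation}
has a single zero $k_*$ in $(0,1)$, and we put $\gamma_*:=\arccos k_*$. This is the critical angle mentioned above. Our first theorem, proved in Sections \ref{sec-branch} and \ref{sec-volume}, describes the reduced volume of principal bridges.

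\begin{theorem}\label{th-branch}
Let $(\gamma_1,\gamma_2)\neq(\pi/2,\pi/2)$. Up to dilations, the principal bridges form a curve parameterized by $p$ in an interval $I$. The curve is analytic in the interior of $I$, and $v(p)\to\infty$ at the left end of $I$. There is $p_*\in I$ such that, in the interior of $I$,
$$
v'(p)<0\quad\text{for } p<p_*,\qquad v'(p)>0\quad\text{for } p>p_*.
$$
If $\gamma_1>\gamma_2$ or $\gamma_1=\gamma_2<\gamma_*$, then $p_*$ is an interior point and $v''(p_*)>0$. If $\gamma_1=\gamma_2\geq\gamma_*$, then $p_*$ is the right end of $I$, where the profile has an inflection point on each plate.
\end{theorem}

The second theorem is the uniqueness result. It is proved in Section \ref{sec-stability}.

\begin{theorem}\label{th-unique}
For all $\gamma_1,\gamma_2\in(0,\pi)$ there is $v_*>0$ such that the slab contains no stable bridge of volume $V<v_*h^3$ and exactly one stable bridge of each volume $V\geq v_*h^3$. For $V>v_*h^3$, this bridge is strictly stable and depends analytically on $V$. Unless both angles equal $\pi/2$, the stable bridges are the principal bridges with $p\leq p_*$, and $v_*=v(p_*)$.
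\end{theorem}

\begin{remark}
At fixed volume, Theorem \ref{th-unique} gives one rupture distance $h_*=(V/v_*)^{1/3}$. While the plates are moved within the range $h\leq h_*$, there can be no jump or hysteresis between different stable bridges.
\end{remark}

A stable bridge competes in energy with a spherical cap lying on one plate. The cap with contact angle $\gamma_2$ has height less than $h$ exactly when $V<v_{\rm cap}h^3$, where
$$
v_{\rm cap}:=\frac{\pi(2+\cos\gamma_2)}{3(1-\cos\gamma_2)}.
$$
The last theorem, proved in Section \ref{sec-min}, decides this competition.

\begin{theorem}\label{th-min}
There is $v_0\in[v_*,v_{\rm cap})$ such that the minimizers of (\ref{energy}) among all sets of finite perimeter and volume $V$ in the slab are the spherical caps on a plate with contact angle $\gamma_2$ if $V<v_0h^3$, the bridge of Theorem \ref{th-unique} if $V>v_0h^3$, and both if $V=v_0h^3$.
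\end{theorem}

Three general ideas in the proofs are borrowed. Bounding the number of critical points of a period function by the sign of its second derivative at these points goes back to Smoller and Wasserman \cite{SW}. The derivative of the period function of an arc is used to locate zeros of solutions of the linearized equation in \cite[Section 3]{KMPX}, and Lemma \ref{lem-other} is an argument of that type. The exchange of stability at a fold follows \cite{CR,V87}. The new ingredients are the inequalities of Section \ref{sec-volume}.

\section{Construction of the principal branch}\label{sec-branch}

In this section we transform (\ref{bvp}) into a problem for arcs of pendulum orbits, parameterize the principal bridges, and show that no other bridge can be stable.

\subsection{Reformulation on the phase plane}

We set
$$
s:=\frac{r_z}{\sqrt{1+r_z^2}},\qquad C:=\frac{1}{\sqrt{1+r_z^2}},\qquad D:=C-2Hr,\qquad \rho:=r^2,
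$$
and introduce $\tau\in[\tau_1,\tau_2]$ by $dz=rC\,d\tau$. For functions along the profile, a prime denotes $d/d\tau$, the subscripts $1,2$ refer to the two ends, and $[f]:=f_2-f_1$. The boundary conditions become
$$
s_1=-\cos\gamma_1,\qquad s_2=\cos\gamma_2,\qquad\text{so that } s_1+s_2\geq0 .
$$
The equation in (\ref{bvp}) says that $s_z=D/r$. Thus $D$ has the sign of $r_{zz}$, and
\begin{equation}\label{system}
r'=rs,\qquad s'=CD,\qquad C'=-sD,\qquad D'=-sC .
\end{equation}
The last three equations describe a pendulum. The point $(D,s)$ moves on a circle:
\begin{equation}\label{circle}
D=k\cos t,\qquad s=k\sin t,\qquad t'=C,
\end{equation}
where $k>0$ unless the bridge is a cylinder. We use the constants
$$
\lambda:=k^2,\qquad \eps:=1-\lambda=C^2-D^2,\qquad c:=\tfrac12r(C+D),
$$
which satisfy $\eps=4Hc$. Conversely, an arc $t_1\leq t\leq t_2$ of (\ref{circle}) on which $|s|<1$ determines through (\ref{system}) a profile of constant mean curvature, unique up to dilation. Its height and volume $V=\pi W$ are the period functions
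$$
h=\int_{t_1}^{t_2}r\,dt,\qquad W=\int_{t_1}^{t_2}r^3\,dt .
$$
For axisymmetric $\psi$, the form (\ref{second}) and the constraint read
\begin{equation}\label{Q}
Q(\psi)=2\pi\int_{\tau_1}^{\tau_2}C^2(\psi'^2-\psi^2)\,d\tau,\qquad \int_{\tau_1}^{\tau_2}\rho C\psi\,d\tau=0 .
\end{equation}

\begin{lemma}\label{lem-GD}
Every bridge satisfies $\cE=3HV+\pi ch$. Along every smooth family of bridges with fixed contact angles,
\begin{equation}\label{GD}
H\,dW+3W\,dH=c\,dh-h\,dc .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cE=2\pi\int\rho\,d\tau-\pi[\rho s]$, and (\ref{system}) gives $(\rho s)'=2\rho-(3H\rho+c)rC$. This proves the first formula. If $h$ is fixed, then $d\cE=2H\,dV$, and (\ref{GD}) follows by differentiating that formula. Both sides of (\ref{GD}) vanish along dilations, so it holds in general.
\end{proof}

We shall use two normalizations, in which (\ref{GD}) becomes
\begin{equation}\label{GD2}
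dW=\eps\,dh+h\,d\lambda\quad\text{if } 2H=1,\qquad\quad dh=\eps\,dW+3W\,d\eps\quad\text{if } 2c=1 .
\end{equation}

\subsection{Parameterization of principal bridges}

Let $(\gamma_1,\gamma_2)\neq(\pi/2,\pi/2)$. Then $\bar s:=\max(s_1,s_2)=\max(|s_1|,|s_2|)>0$. With $p_+:=\sqrt{1-\bar s^2}$, we define
$$
I:=\begin{cases}(-\infty,0]&\text{if }\gamma_1=\gamma_2,\\ (0,p_+)&\text{if }\gamma_1+\gamma_2=\pi,\\ (-\infty,p_+)&\text{otherwise.}\end{cases}
$$
For $p\in I$, we take $\lambda=k^2=\bar s^2+p^2$ and
\begin{equation}\label{param}
\begin{aligned}
t_1&=\arcsin(s_1/k), & t_2&=\arccos(-p/k) &&\text{if } s_1\leq s_2,\\
t_1&=\arccos(p/k), & t_2&=\pi-\arcsin(s_2/k) &&\text{if } s_1>s_2 .
\end{aligned}
\end{equation}
Thus $p=-D_2$ in the first case and $p=D_1$ in the second.

\begin{lemma}\label{lem-param}
Formulas (\ref{param}) give all principal bridges up to dilations. The dependence on $p$ is continuous on $I$ and analytic in its interior. At the left end of $I$ we have $v\to\infty$, and the bridges near this end are strictly stable.
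\end{lemma}

\begin{proof}
If $D$ has no interior zeros, then $s$ is strictly monotone. Hence $s_1\neq s_2$, the sign of $D$ is that of $s_2-s_1$, and $k\geq\bar s$ is arbitrary. These are the arcs with $p\leq0$. On the other principal arcs, $s$ increases from $s_1$ to $k$ and then decreases to $s_2$, where $k\in(\bar s,1)$ is arbitrary. These are the arcs with $p>0$. The regularity in $p$ is clear from (\ref{param}).

At the left end of $I$, we have $t_2-t_1\to0$ and $C$ is bounded away from zero, so $T:=\tau_2-\tau_1\to0$. Since $|r'|\leq r$, we get $v\geq\pi e^{-2T}T^{-2}\to\infty$. A function satisfying the constraint in (\ref{Q}) vanishes somewhere, so $\int\psi^2\leq T^2\int\psi'^2$. This gives strict stability for small $T$.
\end{proof}

\subsection{Instability of the other bridges}

Wherever $D\neq0$, we put $\beta:=-C/D$. By (\ref{system}),
\begin{equation}\label{sbeta}
(s\beta)'=s^2-\lambda\beta^2 .
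\end{equation}
For an arc with $D_1D_2\neq0$, we define
\begin{equation}\label{Z}
S:=\int_{\tau_1}^{\tau_2}s^2\,d\tau,\qquad Z:=[s\beta]-S .
\end{equation}
Lemma \ref{lem-deriv} will identify $Z/(2\lambda)$ with the derivative of the period function $h$. If $D_1D_2<0$, then $\lambda<1$ and $s|\beta|=s\sqrt{(1-s^2)/(\lambda-s^2)}$ is an odd increasing function of $s$. Consequently,
\begin{equation}\label{sign}
[s\beta]=(s_1|\beta_1|+s_2|\beta_2|)\operatorname{sgn}D_1\quad\text{has the sign of}\quad (s_1+s_2)D_1 .
\end{equation}

\begin{lemma}\label{lem-other}
Every stable bridge is principal or is a cylinder.
\end{lemma}

\begin{proof}
We first show that a bridge is unstable if a nonzero solution of
\begin{equation}\label{chi}
(C^{-2}\chi')'+C^{-2}\chi=0
\end{equation}
has two zeros in $[\tau_1,\tau_2]$, at least one of them interior. Choose consecutive zeros $a<b$ and the sign of $\chi$ so that $\chi>0$ between them. The function $\psi=C^{-2}\chi'$ satisfies $C^2\psi'=-\chi$. Hence it solves $(C^2\psi')'+C^2\psi=0$, has $\psi'(a)=\psi'(b)=0$, and decreases on $[a,b]$ from a positive to a negative value. Extend it outside $[a,b]$ by these constant values, and let $\psi_\pm$ be its positive and negative parts. After integration by parts, $[a,b]$ contributes nothing to $Q(\psi_\pm)$. Therefore $Q(\psi_\pm)\leq0$, and one inequality is strict. For a suitable $\sigma>0$, the function $\psi_+-\sigma\psi_-$ satisfies the constraint and makes $Q$ negative.

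Now take a stable bridge with $k>0$. If $D$ has no interior zero, then $s_1\neq s_2$ and the bridge is principal. Suppose that $D$ has an interior zero. Since $D$ solves (\ref{chi}), it has no other zero in $[\tau_1,\tau_2]$, so $D_1D_2<0$. By (\ref{sbeta}) and reduction of order, the smooth function
$$
\chi(\tau)=D\Big(s\beta-s_1\beta_1-\int_{\tau_1}^{\tau}s^2\Big)=-sC-D\Big(s_1\beta_1+\int_{\tau_1}^{\tau}s^2\Big)
$$
also solves (\ref{chi}). It vanishes at $\tau_1$, has the sign of $-D_1$ just after $\tau_1$, and equals $D_2Z$ at $\tau_2$. It cannot have an interior zero, so $Z\geq0$. Thus $[s\beta]>0$, and (\ref{sign}) gives $s_1+s_2>0$ and $D_1>0$. The bridge is principal.
\end{proof}

\section{Critical points of the reduced volume}\label{sec-volume}

We shall show that $v''(p)>0$ whenever $v'(p)=0$ in the interior of $I$. For $p\neq0$, either $\lambda$ or $\eps$ can serve as the parameter. We write the corresponding derivatives as subscripts. Two scale-invariant quantities are used when $c>0$:
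\begin{equation}\label{xtheta}
x:=\frac{H\rho}{c}=\frac{C-D}{C+D},\qquad \theta:=\frac{3HW}{ch}=\frac3h\int_0^hx\,dz .
\end{equation}
In the normalization $2H=1$, it follows from (\ref{GD2}) that
\begin{equation}\label{F}
F:=\pi^{-1}h^4v_\lambda=h^2-(3W-\eps h)h_\lambda .
\end{equation}

\subsection{Bridges without inflection points}

These are the bridges with $p<0$. The case $D<0$ is elementary.

\begin{lemma}\label{lem-convex}
If $s_1>s_2$ and $p<0$, then $v'(p)<0$.
\end{lemma}

\begin{proof}
Here $D<0$, so $H>0$ and we may take $2H=1$. Then $r=C+|D|$, and hence $\rho>\eps$ and $3W>\eps h$. Moreover,
$$
h=\int_{s_2}^{s_1}\Big(1+\sqrt{\frac{1-s^2}{\lambda-s^2}}\,\Big)ds,
$$
so $h_\lambda<0$. Thus $F>0$ and $v'(p)=2pv_\lambda<0$.
\end{proof}

The case $D>0$ includes unduloids, catenoids and nodoids. It rests on the following inequality for monotone densities.

\begin{lemma}\label{lem-moment}
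Let $\theta<1$ and $0<u_-<u_+$ with $|\theta|u_+<1$. Put
$$
x=\theta u,\qquad w=\frac{(1-\theta)u}{1-x},\qquad \eta=\frac{\theta}{1-\theta}.
$$
Let $\omega$ be positive, nonincreasing and integrable on $(u_-,u_+)$, and let $\langle\cdot\rangle$ be the average with respect to $(1+x)\omega(u)\,du$. If
\begin{equation}\label{constraints}
\langle u^{-1}\rangle=3,\qquad\langle5w+2\eta w^2\rangle=3,
\end{equation}
then
$$
J:=\langle7w^2+7\eta w^3+2\eta^2w^4\rangle-3-\eta>0 .
$$
\end{lemma}

\begin{proof}
In this proof a prime denotes $d/du$. The superlevel sets of $\omega$ are intervals with left end $u_-$. Hence, by Fubini's theorem, every $f\in C^1[u_-,u_+]$ satisfies
\begin{equation}\label{M}
f>f(u_-)\ \text{ on }(u_-,u_+]\quad\Longrightarrow\quad\int f'\omega\,du>0 .
\end{equation}
The first condition in (\ref{constraints}) gives $u_-<1/3$. Since $q:=\eta w=x/(1-x)>-1/2$, the second gives $3\eta=\langle5q+2q^2\rangle>-2$. Thus $\eta>-2/3$ and $\theta>-2$.

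By (\ref{constraints}), we have $J=\langle\Phi\rangle$, where
$$
\Phi:=7w^2+7\eta w^3+2\eta^2w^4-3-\eta-(2+\eta)(5w+2\eta w^2-3).
$$
Substitution of $w$ and $\eta$ gives $(1-\theta)\Phi=(1-u)b/(1-x)^4$ with
$$
b:=3-7u+\theta(7u^2+2u-1)-\theta^2(u+u^2+2u^3).
$$
Introduce the functions
\begin{gather*}
g:=\frac{(1-u)^2\big(7u-1-3x^2(1+u)\big)}{(1-x)^3},\qquad
g_1:=\int_{1/3}^u\Big(1-\frac1{3a}\Big)(1+\theta a)\,da,\\
g_2:=\frac{(1-u)\big(1-5u-x(1+3u)\big)}{1-x}.
\end{gather*}
Differentiation shows that
\begin{equation}\label{gprime}
g'=\frac{3(1+x)(1-u)b}{(1-x)^4},\qquad g_2'=2(1+x)(5w+2\eta w^2-3).
\end{equation}
Therefore $J$ has the sign of $\int g'\omega\,du$, whereas $\int g_1'\omega\,du=\int g_2'\omega\,du=0$. We also note that
\begin{equation}\label{gpos}
g\geq0\quad\text{if } |\theta|\leq1,\quad u\geq1/6,\quad |x|<1 .
\end{equation}
Indeed, $7u-1-3x^2(1+u)$ is at least $(1-u)(3u^2+6u-1)$ when $u\leq1$, because $x^2\leq u^2$, and at least $4(u-1)$ when $u\geq1$.

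\smallskip
{\em Case 1: $u_-<1/7$.} We first exclude $\theta<-1$. For such $\theta$, the function $5w+2\eta w^2$ increases with $u$ on $[0,1/|\theta|]$. By (\ref{gprime}), $g_2'$ can change sign there only from negative to positive. At the right end, $g_2=(1-1/|\theta|)^2<1/4$. For $u\leq1/7$, the inequality $|x|\geq u$ gives
$$
g_2=(1-u)\Big(1-5u+\frac{8u|x|}{1+|x|}\Big)\geq\frac{(1-u)^2(1-3u)}{1+u}\geq\frac{18}{49}>\frac14 .
$$
Hence $g_2<g_2(u_-)$ on $(u_-,u_+]$, and (\ref{M}) contradicts $\int g_2'\omega\,du=0$.

Thus $|\theta|\leq1$. On $[0,1/6]$ we have $b\geq3-\frac76-1-\frac14>0$, so $g$ is strictly increasing there, and $g(u_-)<g(1/7)\leq0$. Together with (\ref{gpos}), this gives $g>g(u_-)$ on $(u_-,u_+]$. By (\ref{M}), $J>0$.

\smallskip
{\em Case 2: $u_-\geq1/7$ and $\theta\leq0$.} Since $w^{-1}=(1+\eta)u^{-1}-\eta$, we have $\langle w^{-1}\rangle=3+2\eta$. The identity
$$
\Phi-(1+\eta)\big(5w+2\eta w^2-3\big)-(1+\eta)\big(w^{-1}-3-2\eta\big)=\frac{(w-1)^2}{w}P(w),
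$$
where
$$
P(w):=7w-1+\eta(7w^2+8w-1)+2\eta^2w(w+1)^2,
$$
shows that $J=\langle(w-1)^2P(w)/w\rangle$. Put $\delta=-\eta\in[0,2/3)$ and $j=7-6\delta>3$. On $(u_-,u_+)$ we have $w>1/j$ and $\delta w<1/2$. If $\delta=0$, then $P=7w-1>0$. If $\delta>0$, then $P$ is concave on $[1/j,1/(2\delta)]$, because $P_{ww}=\delta(12\delta w+8\delta-14)<0$. Its values at the ends are
$$
P(1/j)=\frac{\delta(j-1)(2j^2+j-7)}{3j^3}>0,\qquad P\Big(\frac1{2\delta}\Big)=\frac{2(1-\delta)^2}{\delta}>0 .
$$
Thus $P>0$ and $J>0$.

\smallskip
{\em Case 3: $u_-\geq1/7$ and $0<\theta<1$.} Put $G:=g+\frac{27}7g_1$. By (\ref{M}), it suffices to show that $G$ is strictly increasing on $[1/7,1/3]$ and that $G\geq G(1/3)$ on $[1/3,1/\theta)$.

For $u\in[1/7,1/3]$, we claim that $b\geq(3-7u)(1-\theta u)^4$. The left side is concave in $\theta$ and the right side is convex. They agree at $\theta=0$. At $\theta=1$ we have $b=2(1-u)^3$, and the claim follows from $(3-7u)(1-u)\leq2$. Hence, for $u\in(1/7,1/3]$,
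$$
\frac{G'}{1+x}\geq3(1-u)(3-7u)+\frac{27}{7}\Big(1-\frac1{3u}\Big)=\frac{3(7u-1)(7u^2-9u+3)}{7u}>0 .
$$

Next, let $u\in[1/3,1]$. Put $g_0:=(1-u)^2(7u-1)$ and $\kappa(x):=(1-3x^2)/(1-x)^3$. On $[0,1/3]$, the function $\kappa$ increases from $1$ to $9/4$. It also satisfies $\kappa(x)\leq1+4x$ there, since
$$
(1+4x)(1-x)^3-(1-3x^2)=x\big((1-3x)^2+2x^2(1-2x)\big).
$$
We claim that
$$
g=\frac{g_0}{(1-x)^3}\Big(1-3x^2\,\frac{1+u}{7u-1}\Big)\geq\kappa(\theta/3)\,g_0,
$$
with equality at $u=1/3$. The fraction $(1+u)/(7u-1)$ is decreasing and at most $1$. If $x\leq1/3$, the coefficient of $g_0$ is therefore at least $\kappa(x)\geq\kappa(\theta/3)$. If $x>1/3$, we replace $u$ by $x\leq u$ in the fraction and find that the coefficient is at least
$$
\frac{3x^2+6x-1}{(7x-1)(1-x)^2}\geq\frac{1}{(1-x)^2}\geq\frac94 .
$$
This proves the claim. With $y=u-1/3\in(0,2/3]$, we obtain
$$
g(1/3)-g(u)\leq\kappa(\theta/3)\Big(8-7y-\frac4{3y}\Big)y^2\leq\frac{19}{10}\Big(1+\frac{4\theta}3\Big)y^2,
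$$
because $8-2\sqrt{28/3}<19/10$. On the other hand,
$$
\frac{g_1(u)}{y^2}=\int_0^1\frac{a\,da}{ay+1/3}+\frac\theta2\geq\frac{3(2-\log3)}4+\frac\theta2>\frac23+\frac\theta2 .
$$
The linear inequality $\frac{27}7(\frac23+\frac\theta2)>\frac{19}{10}(1+\frac{4\theta}3)$ holds at $\theta=0$ and at $\theta=1$. Hence $G\geq G(1/3)$ on $[1/3,1]$. For $u>1$, we have $g\geq0=g(1)$ and $g_1>g_1(1)$, so $G(u)>G(1)$.
\end{proof}

\begin{lemma}\label{lem-neck}
If $s_1<s_2$, $p<0$ and $v'(p)=0$, then $v''(p)>0$.
\end{lemma}

\begin{proof}
Here $D=\sqrt{1-s^2-\eps}>0$, so $c>0$ and we may take $2c=1$. Then
$$
r=\frac1{C+D},\qquad x=\eps\rho\in(-1,1),\qquad rC=\frac{1+x}2,\qquad rD=\frac{1-x}2,
$$
and $W=\int_{s_1}^{s_2}r^3D^{-1}ds$. Put $\zeta=\rho/(1-x)$. Differentiating at fixed $s$, we find
$$
\partial_\eps\log r=\zeta,\qquad \partial_\eps\log(r^3/D)=5\zeta+2\eps\zeta^2,\qquad\partial_\eps\zeta=3\zeta^2+2\eps\zeta^3 .
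$$
With $\langle f\rangle:=W^{-1}\int f\rho\,dz$, it follows that
$$
W_\eps=W\langle5\zeta+2\eps\zeta^2\rangle>0,\qquad W_{\eps\eps}=6W\langle7\zeta^2+7\eps\zeta^3+2\eps^2\zeta^4\rangle .
$$
By (\ref{GD2}),
\begin{equation}\label{veps}
\pi^{-1}h^4v_\eps=(h-3\eps W)W_\eps-9W^2 .
\end{equation}
At a critical point, therefore, $\theta=3\eps W/h<1$. Put $\rho_*=3W/h$ and $\zeta_*=\rho_*/(1-\theta)$. The variables $u=\rho/\rho_*$, $w=\zeta/\zeta_*$ and $\eta=\eps\zeta_*$ are related as in Lemma \ref{lem-moment}. We have $\langle u^{-1}\rangle=3$ by the choice of $\rho_*$. Since $h-3\eps W=3W/\zeta_*$, the vanishing of (\ref{veps}) means that $W_\eps=3\zeta_*W$. This is the second condition in (\ref{constraints}). Differentiating (\ref{veps}) at the critical point, we get
$$
\pi^{-1}h^4v_{\eps\eps}=(h-3\eps W)W_{\eps\eps}-2\eps W_\eps^2-18WW_\eps=18W^2\zeta_*J .
$$

It remains to identify the density. We have $\rho\,dz=(1+x)|d\rho|/(4|s|)$. Thus $\omega(u)=N(u)/|s|$, where $N(u)\in\{1,2\}$ is the number of points of the profile with the given radius. The profile is convex, so $N$ is nonincreasing. Also $C=\frac12(r^{-1}+\eps r)$ satisfies $dC/dr=-D/r<0$, so $|s|$ increases with $r$. Hence $\omega$ is nonincreasing, and Lemma \ref{lem-moment} gives $J>0$.
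\end{proof}

\subsection{Bridges with one inflection point}

Now let $\gamma_1>\gamma_2$ and $p\geq0$. At the inflection point we have $2Hr=C>0$ and $\eps=C^2\in(0,1)$. We normalize $2H=1$, so that $r=C-D$ and $x=\rho/\eps$. Then
\begin{equation}\label{relations}
x'=2sx,\qquad dz=\frac\eps2(1+x)\,d\tau,\qquad 4xC^2=\eps(1+x)^2,\qquad\beta=\frac{x+1}{x-1}.
\end{equation}
We also need the function
$$
\alpha(x):=\frac{4x}{(x-1)^2},\qquad\text{which equals }\frac{\eps}{D^2}=\frac{\eps}{\lambda-s^2}\text{ along the profile.}
$$
Place $\tau=0$ at the inflection point, so that $x-1$ has the sign of $\tau$. Let $z_0$ be the height of this point, and put
$$
T:=\tau_2-\tau_1,\qquad A:=\frac{kz_0}\eps,\qquad B:=\frac{k(h-z_0)}\eps .
$$

\begin{lemma}\label{lem-deriv}
For $p>0$, we have
\begin{equation}\label{hderiv}
2\lambda h_\lambda=Z,\qquad -4\lambda\eps h_{\lambda\lambda}=[s\beta\alpha]+T+\Big(1+\frac{2\eps}\lambda\Big)Z .
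\end{equation}
Moreover, $F>0$ whenever $Z\leq0$.
\end{lemma}

\begin{proof}
We have $h=\int C\,dt-[s]$ and $T=\int C^{-1}dt$, where $\int C\,dt=T-S$. At fixed $t$, $2\lambda\partial_\lambda C=-s^2/C$, while the limits of integration satisfy $2\lambda\partial_\lambda t_i=-s_i/D_i$. This gives the first formula, and also
$$
2\lambda T_\lambda=\int C^{-2}d\tau-T-\Big[\frac{s}{CD}\Big].
$$
The identity $(sD/C)'=C^2-\eps C^{-2}$ eliminates the integral and yields $2\lambda\eps T_\lambda=Z+\lambda T$. At either end, $2\eps\beta_\lambda=-\beta\alpha$. Differentiating $Z=[s\beta]-T+h+[s]$, we obtain
$$
-2\eps Z_\lambda=[s\beta\alpha]+T+Z,
$$
which is equivalent to the second formula.

By (\ref{sign}), $Z>-S\geq-\lambda T$, and by (\ref{relations}), $h>\eps T/2$. Hence $h+\eps h_\lambda>0$. If $Z\leq0$, then (\ref{F}) gives $F\geq h(h+\eps h_\lambda)>0$.
\end{proof}

The next lemma compares the lower part of the bridge with its tangent cone at the inflection point.

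\begin{lemma}\label{lem-cone}
If $0<A\leq1$, then $\int_0^{z_0}(3x-1)\,dz>0$.
\end{lemma}

\begin{proof}
We have $r(z_0)=\sqrt\eps$ and $r_z=s/C<k/\sqrt\eps$ for $z<z_0$. Hence $\sqrt x>1-k(z_0-z)/\eps\geq0$ on $[0,z_0)$, and
$$
3\int_0^{z_0}x\,dz>\frac\eps k\big(1-(1-A)^3\big)\geq\frac{\eps A}k=z_0 .\qedhere
$$
\end{proof}

We can now locate the critical points.

\begin{lemma}\label{lem-location}
If $p>0$ and $v'(p)=0$, then
$$
Z>0,\qquad \theta>x_2>1,\qquad (x_2-1)Z<2k(1+B).
$$
\end{lemma}

\begin{proof}
Lemma \ref{lem-deriv} gives $Z>0$. The equation $F=0$ reads $\eps(\theta-1)h_\lambda=h$, that is,
\begin{equation}\label{fold}
(\theta-1)Z=2k(A+B).
\end{equation}

{\em Case $A\geq1$.} Put $Y(\tau):=s\beta-\int_0^\tau s^2$, so that $Z=Y_2-Y_1$. The function
$$
U(\tau):=(x-1)Y-\lambda\int_0^\tau(1+x)=s(x+1)-(x-1)\int_0^\tau s^2-\lambda\int_0^\tau(1+x)
$$
is smooth, and $U(0)=2k$. Using (\ref{relations}) and $CD(1+x)=C^2(1-x)$, we compute
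$$
U'=\frac\eps2(1-x^2)-2xs\int_0^\tau s^2 .
$$
Where $s\geq0$, this has the sign of $-\tau$. The set $\{s\geq0\}$ is an interval containing $0$, so $U\leq2k$ on it.

If $s_1\geq0$, it follows that $(x_1-1)Y_1\leq2k(1-A)\leq0$, and so $Y_1\geq0$. If $s_1<0$, both terms of $Y_1$ are positive. In either case $0<Z\leq Y_2$, which forces $s_2>0$. Then $U(\tau_2)<2k$, and (\ref{fold}) gives
$$
(x_2-1)Z\leq(x_2-1)Y_2<2k(1+B)\leq(\theta-1)Z .
$$

{\em Case $A<1$.} By (\ref{fold}), it is enough to prove $\theta>x_2$, that is, $\int_0^h(3x-x_2)\,dz>0$. Lemma \ref{lem-cone} gives
\begin{equation}\label{lower}
\int_0^{z_0}(3x-x_2)\,dz>-(x_2-1)z_0>-\frac\eps k(x_2-1).
\end{equation}
Above $z_0$, the function $s$ is decreasing. Let $z_3\leq h$ be the first height at which $x=x_2$. On $[z_3,h]$ we have $x\geq x_2$, so the integrand is positive. On $(z_0,z_3)$ we have $s>0$ and $dz=\eps(1+x)\,dx/(4xs)$. Let $s_*\in(0,k]$ be the value of $s$ at the point where $x=\max(1,x_2/3)$. Then $(3x-x_2)(s^{-1}-s_*^{-1})\geq0$ on this interval, and
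\begin{align*}
\int_{z_0}^{z_3}(3x-x_2)\,dz&\geq\frac\eps{4s_*}\int_1^{x_2}(3x-x_2)\frac{1+x}x\,dx\\
&=\frac\eps{4s_*}\Big(4(x_2-1)+\frac{x_2^2-1}2-x_2\log x_2\Big)\geq\frac\eps k(x_2-1).
\end{align*}
Adding (\ref{lower}) finishes the proof.
\end{proof}

\begin{lemma}\label{lem-infl}
If $p>0$ and $v'(p)=0$, then $v''(p)>0$.
\end{lemma}

\begin{proof}
By (\ref{GD2}) and (\ref{F}), we have $F_\lambda=-2h_\lambda(h+\eps h_\lambda)-\eps h(\theta-1)h_{\lambda\lambda}$. We insert $\eps(\theta-1)h_\lambda=h$ and (\ref{hderiv}) to get
$$
\frac{4\lambda F_\lambda}{h(\theta-1)}=[s\beta\alpha]+T+\Big(1+\frac{2\eps}\lambda-\alpha(\theta)\Big)Z .
$$
By Lemma \ref{lem-location}, $Z>0$ and $\alpha(\theta)<\alpha(x_2)=\alpha_2$. It is therefore enough to show that
\begin{equation}\label{goal}
[s\beta\alpha]=s_1|\beta_1|\alpha_1+s_2\beta_2\alpha_2\geq\Big(\alpha_2-\frac\eps\lambda\Big)Z .
\end{equation}
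If $s_1(\alpha_1-\alpha_2)\geq0$, the left side is at least $\alpha_2[s\beta]>\alpha_2Z$. Otherwise $0<s_1<s_2$, because $\alpha$ increases with $|s|$ and $s_1+s_2>0$. In that case put $\sigma=s_2/k\in(0,1)$ and $d=x_2-1$, so that $\alpha_2-\eps/\lambda=\sigma^2\alpha_2$. Since $s\geq s_2$ above $z_0$,
$$
B=k\int_1^{x_2}\frac{1+x}{4xs}\,dx\leq\frac d{2\sigma}.
$$
Lemma \ref{lem-location} now gives
$$
\sigma^2Z<\frac{k\sigma(2\sigma+d)}d<s_2\,\frac{2+d}d=s_2\beta_2,
$$
and (\ref{goal}) follows.
\end{proof}

It remains to consider the bridge whose inflection point lies on a plate.

\begin{lemma}\label{lem-junction}
Let $0$ be an interior point of $I$. Then $v'(0)$ has the sign of $\eps h-3W$. If $v'(0)=0$, then $v''(0)>0$.
\end{lemma}

\begin{proof}
For $p>0$ we have $h_p=pZ/\lambda$. As $p\to0$, the only unbounded term of $Z$ comes from the end where $|D|=p$, and $pZ\to k\sqrt\eps$. Thus $h_p(0)=\sqrt\eps/k$. By (\ref{GD2}),
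$$
W_p=\eps h_p+2ph,\qquad \pi^{-1}h^4v'(p)=2ph^2-(3W-\eps h)h_p,
$$
which proves the first assertion. Suppose that $3W=\eps h$ at $p=0$. This is impossible if $z_0=0$, for then $x\geq1$ on the profile. Hence $z_0=h$, and Lemma \ref{lem-cone} implies $kh>\eps$. Differentiating once more, we find
$$
\pi^{-1}h^4v''(0)=2h^2-2\eps h_p^2=2(h^2-\eps^2/k^2)>0 .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{th-branch}}\label{sec-proof1}

By Lemmas \ref{lem-convex}, \ref{lem-neck}, \ref{lem-infl} and \ref{lem-junction}, every critical point of $v$ in the interior of $I$ is a nondegenerate minimum. Hence there is at most one. Since $v\to\infty$ at the left end by Lemma \ref{lem-param}, we only have to decide whether one exists.

Let $\gamma_1>\gamma_2$ and $p\to p_+$, so that $k\to1$. Then $[s\beta]$ stays bounded, while $S=\int s^2C^{-1}dt\to\infty$ because $[t_1,t_2]$ contains a fixed neighborhood of $\pi/2$. Thus $Z<0$ near $p_+$, and $v'>0$ there by Lemma \ref{lem-deriv}. The critical point $p_*$ exists.

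Let $\gamma_1=\gamma_2=\gamma$. If $\gamma>\pi/2$, there is no critical point by Lemma \ref{lem-convex}. If $\gamma<\pi/2$, the bridge is symmetric about its middle plane. Its upper half is the principal bridge for the angles $(\pi/2,\gamma)$ with the same $p$, and has reduced volume $\tilde v=4v$. We have just shown that $\tilde v$ has exactly one critical point, which is negative if and only if $\tilde v'(0)>0$. By Lemma \ref{lem-junction} and Appendix \ref{app}, this is equivalent to $\Theta(\cos\gamma)<0$, that is, to $\gamma<\gamma_*$. For $\gamma\geq\gamma_*$ we set $p_*=0$. \qed

\section{Stability along the principal branch}\label{sec-stability}

We now show that stability is lost at $p_*$ and is never regained. In this section and the next, all bridges are dilated so that $h=1$.

\subsection{The lowest constrained eigenvalue}

The volume is linear in $\rho$, and a bridge satisfies
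\begin{equation}\label{EL}
\cE'(\rho)f=2\pi H\int_0^1f\,dz\qquad\text{for all } f\in H^1(0,1).
\end{equation}
Let $\cQ_p$ be the bilinear form $\cE''(\rho)$ at the principal bridge with parameter $p$. Then $\cQ_p(f,f)=Q(f/(2r))$. Define
$$
\mu(p):=\min\Big\{\cQ_p(f,f):\ \int_0^1f\,dz=0,\ \int_0^1f^2\,dz=1\Big\}.
$$
This function is continuous on $I$. The bridge is stable when $\mu\geq0$ and strictly stable when $\mu>0$. We denote derivatives in $p$ by a dot. In the interior of $I$, (\ref{EL}) gives
\begin{equation}\label{tangent}
\cQ_p(\dot\rho,f)=2\pi\dot H\int_0^1f\,dz,\qquad \pi\int_0^1\dot\rho\,dz=v'(p).
\end{equation}
Note that $\dot\rho\not\equiv0$, since $p$ is a smooth function of $r$, $r_z$ and $r_{zz}$ at one end.

\begin{lemma}\label{lem-kernel}
If $\mu(p)=0$ at an interior point of $I$, then every minimizer is a multiple of $\dot\rho$, and $v'(p)=0$.
\end{lemma}

\begin{proof}
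Let $f$ be a minimizer. By the Lagrange multiplier rule, $\psi=f/(2r)$ solves the linearization of (\ref{bvp}) for some variation $H_1$ of $H$, with $\psi_z(0)=\psi_z(1)=0$. Let $r^a$ solve the differential equation in (\ref{bvp}) with mean curvature $H+aH_1$ and initial data $r(0)+a\psi(0)$ and $r_z(0)$. Then $\partial_ar^a=\psi$ at $a=0$, so the end values $s_1,s_2$ of $r^a$ are stationary at $a=0$. The line of (\ref{param}) that describes $r$ also describes all nearby profiles of constant mean curvature on $[0,1]$, as a smooth function of $(s_1,s_2,p)$. By the chain rule, $f$ is a multiple of $\dot\rho$. Since $f$ has zero mean, $v'(p)=0$.
\end{proof}

\begin{lemma}\label{lem-exchange}
We have $\mu(p)>0$ for $p<p_*$, $\mu(p_*)\geq0$, and $\mu(p)<0$ for $p>p_*$.
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma \ref{lem-param}, Theorem \ref{th-branch}, Lemma \ref{lem-kernel} and continuity. For the third, let $p_*$ be an interior point. Then $\mu(p_*)=0$ by (\ref{tangent}).

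We claim that $\dot H(p_*)\neq0$. Otherwise (\ref{GD}) gives $\dot c=0$. Differentiating $C_i=Hr_i+c/r_i$, we get $D_i\dot r_i=0$ at both ends. At least one $D_i$ is nonzero, so $\dot r$ has zero Cauchy data at that end. It solves a homogeneous linear equation and thus vanishes identically, a contradiction.

The eigenvalue $\mu(p_*)$ is simple by Lemma \ref{lem-kernel}. Near $p_*$, we can therefore choose minimizers $f_p$ continuously, with $f_{p_*}=a\dot\rho$ and $a>0$. They satisfy
$$
\cQ_p(f_p,f)=\mu(p)\int_0^1f_pf\,dz+\nu(p)\int_0^1f\,dz ,
$$
where $\nu(p)=\cQ_p(f_p,1)$ is continuous and $\nu(p_*)=2\pi a\dot H\neq0$. Taking $f=\dot\rho$ and using (\ref{tangent}), we obtain
$$
\pi\mu(p)\int_0^1f_p\dot\rho\,dz=-\nu(p)v'(p).
$$
The integral is positive near $p_*$, so $\mu$ changes sign together with $v'$. By Lemma \ref{lem-kernel}, $\mu<0$ at all interior points $p>p_*$.

The only remaining point is $p=0$ when $\gamma_1=\gamma_2<\gamma_*$. As in Section \ref{sec-proof1}, the upper half of this bridge lies on the branch for the angles $(\pi/2,\gamma_2)$, at an interior point beyond the fold. It is thus unstable. The even extension of a destabilizing function shows that $\mu(0)<0$.
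\end{proof}

\subsection{Proof of Theorem \ref{th-unique}}

If both angles equal $\pi/2$, Lemma \ref{lem-other} leaves only the cylinders. By (\ref{Q}), a cylinder is stable if and only if $h/r\leq\pi$, and strictly stable if $h/r<\pi$. This recovers $v_*=1/\pi$, as in \cite{Ath,V87}.

For all other angles, Lemmas \ref{lem-other} and \ref{lem-exchange} show that the stable bridges are the principal bridges with $p\leq p_*$, and that those with $p<p_*$ are strictly stable. By Theorem \ref{th-branch}, $v$ maps $\{p\in I:p\leq p_*\}$ bijectively onto $[v(p_*),\infty)$. The inverse is analytic on $(v(p_*),\infty)$, because $v'<0$ for $p<p_*$. \qed

\section{Global minimizers of the energy}\label{sec-min}

We first reduce the minimization problem to a comparison of two candidates. We use the regularity theory of \cite{Taylor,DPM}: in three dimensions and for contact angles in $(0,\pi)$, a volume-constrained minimizer of (\ref{energy}) satisfies uniform density estimates, and hence is bounded. The closure of its free boundary is a smooth embedded surface, which makes the prescribed angle with the plates wherever it meets them.

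\subsection{Structure of minimizers}

\begin{lemma}\label{lem-structure}
A minimizer exists for every $V>0$. Every minimizer is a stable bridge or a single spherical cap which does not touch the opposite plate.
\end{lemma}

\begin{proof}
Schwarz symmetrization about a vertical axis preserves the volume and the wetted areas and does not increase $|\Sigma|$; see \cite[Chapter 19]{Maggi}. The area of the horizontal sections has total variation at most $|\Sigma|$ and infimum at most $V$. Hence $|\Sigma_1|+|\Sigma_2|\leq|\Sigma|+2V$ and
$$
\cE\geq\big(1-\max_i|\cos\gamma_i|\big)|\Sigma|-2V .
$$
A symmetric minimizing sequence thus has bounded perimeter and bounded radii. Existence follows from compactness and the lower semicontinuity of $\cE$.

By regularity and Alexandrov reflection \cite{Wente}, each component of a minimizer is a ball, a cap or a bridge. A ball could be translated until it touches a plate or another component. If two components meet a common horizontal plane, one could be translated horizontally until it touches another component. Both operations preserve the energy and contradict regularity. The only disconnected configuration left consists of two caps on opposite plates. A cap of volume $V$ and angle $\gamma$ has energy
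$$
a(\gamma)V^{2/3},\qquad a(\gamma):=\big(9\pi(1-\cos\gamma)^2(2+\cos\gamma)\big)^{1/3}.
$$
This is strictly concave in $V$, so a transfer of volume between the two caps lowers the energy.
\end{proof}

\subsection{Proof of Theorem \ref{th-min}}

At fixed volume, both the energy and the height of a cap increase strictly with its angle. Hence only caps with angle $\gamma_2$ can be minimizers, and only for $V<v_{\rm cap}$. By Lemma \ref{lem-structure} and Theorem \ref{th-unique}, the minimizer is such a cap for $V<v_*$ and the stable bridge for $V\geq v_{\rm cap}$. In particular, $v_*\leq v_{\rm cap}$.

Let $R(V)V^{2/3}$ be the energy of the stable bridge of volume $V\geq v_*$. At $V=v_{\rm cap}$, the cap is admissible but does not minimize, so $R(v_{\rm cap})<a(\gamma_2)$. On the other hand, $R(v_*)\geq a(\gamma_2)$. Otherwise a slight horizontal contraction of the bridge would have less energy than the cap at some volume below $v_*$. From $d\cE=2H\,dV$ and Lemma \ref{lem-GD}, we get
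$$
R'(V)=-\tfrac23\pi cV^{-5/3},\qquad V>v_* .
$$

We claim that $c>0$ when $V\leq v_{\rm cap}$. If $c\leq0$, then $D\leq-C$, so $s_1>s_2$, $p<0$ and $k\geq1$. By Lemma \ref{lem-convex}, $V$ is then at least the reduced volume of the bridge with $k=1$. That bridge is a spherical zone, with reduced volume
$$
\frac{\pi}{(s_1-s_2)^3}\int_{s_2}^{s_1}(1-s^2)\,ds .
$$
This expression is strictly decreasing in $s_1\in(s_2,1]$, since concavity gives $(s_1-s_2)(1-s_1^2)\leq2\int_{s_2}^{s_1}(1-s^2)\,ds$. It equals $v_{\rm cap}$ at $s_1=1$. Thus $V>v_{\rm cap}$, which proves the claim.

It follows that $R$ is strictly decreasing on $[v_*,v_{\rm cap}]$ and takes the value $a(\gamma_2)$ at exactly one point $v_0\in[v_*,v_{\rm cap})$. The theorem follows from Lemma \ref{lem-structure}. \qed

\appendix

\section{The critical contact angle}\label{app}

We evaluate the quantity in Lemma \ref{lem-junction} for the angles $(\pi/2,\gamma)$ with $\gamma<\pi/2$. At $p=0$ we have $k=\cos\gamma$, $t\in[0,\pi/2]$ and $r=C-D$. We use
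$$
r^3=C(4C^2-3\eps)-D(4D^2+3\eps),\qquad 3\int_0^{\pi/2}C^3dt=2(1+\eps)E-\eps K .
$$
These give $h=E-k$ and $3W=(8-\eps)E-4\eps K-(8+\eps)k$. Hence $3W-\eps h=2\Theta(k)$, with $\Theta$ as in (\ref{crit-angle}).

The formulas for the derivatives of $E$ and $K$ yield
$$
\Theta'(k)=3kE+\frac{E-\eps K}k-4,\qquad
\Theta''(k)=6E-2K-\int_0^{\pi/2}\frac{\cos^2t\,dt}{\sqrt{1-k^2\sin^2t}} .
$$
Thus $\Theta''$ is strictly decreasing and tends to $-\infty$ as $k\to1$. The concave function $\Theta'$ has the limits $-4$ at $k=0$ and $0$ at $k=1$. It therefore changes sign exactly once in $(0,1)$, from negative to positive. Since $\Theta(0)=\pi/2$ and $\Theta(1)=0$, the function $\Theta$ has exactly one zero $k_*\in(0,1)$. It is positive on $(0,k_*)$ and negative on $(k_*,1)$. The numerical value $k_*\approx0.856$ is not used in the proofs.

\begin{thebibliography}{99}

\bibitem{AS} A. Ainouz and R. Souam, ``Stable capillary hypersurfaces in a half-space or a slab'', Indiana Univ. Math. J. {\bf 65} (2016), 813--831.

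\bibitem{Ath} M. Athanassenas, ``A variational problem for constant mean curvature surfaces with free boundary'', J. Reine Angew. Math. {\bf 377} (1987), 97--107.

\bibitem{Carter} W.C. Carter, ``The forces and behavior of fluids constrained by solids'', Acta Metall. {\bf 36} (1988), 2283--2292.

\bibitem{CR} M.G. Crandall and P.H. Rabinowitz, ``Bifurcation, perturbation of simple eigenvalues, and linearized stability'', Arch. Rational Mech. Anal. {\bf 52} (1973), 161--180.

\bibitem{DPM} G. De Philippis and F. Maggi, ``Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law'', Arch. Rational Mech. Anal. {\bf 216} (2015), 473--568.

\bibitem{FR} L.G. Fel and B.Y. Rubinstein, ``Stability of axisymmetric pendular rings'', arXiv:1403.7145 (2014).

\bibitem{FV} R. Finn and T.I. Vogel, ``On the volume infimum for liquid bridges'', Z. Anal. Anwend. {\bf 11} (1992), 3--23.

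\bibitem{KMPX} A. Kairzhan, R. Marangell, D.E. Pelinovsky, and K.L. Xiao, ``Standing waves on a flower graph'', J. Diff. Eqs. {\bf 271} (2021), 719--763.

\bibitem{Langbein} D. Langbein, ``Stability of liquid bridges between parallel plates'', Microgravity Sci. Technol. {\bf 5} (1992), 2--11.

\bibitem{Maggi} F. Maggi, {\em Sets of Finite Perimeter and Geometric Variational Problems} (Cambridge University Press, Cambridge, 2012).

\bibitem{SW} J. Smoller and A. Wasserman, ``Global bifurcation of steady-state solutions'', J. Diff. Eqs. {\bf 39} (1981), 269--290.

\bibitem{Taylor} J.E. Taylor, ``Boundary regularity for solutions to various capillarity and free boundary problems'', Comm. Partial Diff. Eqs. {\bf 2} (1977), 323--357.

\bibitem{V87} T.I. Vogel, ``Stability of a liquid drop trapped between two parallel planes'', SIAM J. Appl. Math. {\bf 47} (1987), 516--525.

\bibitem{V89} T.I. Vogel, ``Stability of a liquid drop trapped between two parallel planes II: General contact angles'', SIAM J. Appl. Math. {\bf 49} (1989), 1009--1028.

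\bibitem{V91} T.I. Vogel, ``Types of instability for the trapped drop problem with equal contact angles'', in {\em Geometric Analysis and Computer Graphics} (Springer, New York, 1991).

\bibitem{Wente} H.C. Wente, ``The symmetry of sessile and pendent drops'', Pacific J. Math. {\bf 88} (1980), 387--397.

\bibitem{Z93} L. Zhou, ``On the volume infimum for liquid bridges'', Z. Anal. Anwend. {\bf 12} (1993), 629--642.

\bibitem{Z97} L. Zhou, ``On stability of a catenoidal liquid bridge'', Pacific J. Math. {\bf 178} (1997), 185--198.

\end{thebibliography}

\end{document}
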